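\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\qedsymbol}{\textbf{qed}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Cyl}{\mathrm{Cyl}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Fluxes and the Choice of the Smoothness Category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
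We determine for which classes of paths and hypersurfaces the commutation
relations between parallel transports and fluxes in the Ashtekar framework can
be represented on a Hilbert space.

If the compact connected structure group is non-abelian, the smooth category has
no representation at all, whether by regular Weyl operators or by symmetric
operators on a common domain. This holds in every class $C^r$,
$1\le r\le\infty$. Nothing is assumed about the measure or about diffeomorphism
invariance.

More generally, take the $C^r$ paths and hypersurfaces definable in a structure
on the real field. For a non-abelian group, a representation exists if and only
if the open definable sets generate an o-minimal structure, and then there is
exactly one diffeomorphism invariant state. For abelian groups fluxes exist in
every category, but vectors of finite area are dense only under the same
o-minimality condition.
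\end{abstract}

\section{Introduction}

In the Ashtekar approach to the quantization of gauge theories and of gravity
\cite{AI,AL}, a connection is described by its parallel transports along paths,
and the conjugate field by its fluxes through hypersurfaces \cite{ACZ}. A flux
acts on a parallel transport by inserting a group element wherever the path
crosses the hypersurface. Area, volume and the constraints are built from these
variables. So the quantum theory starts with a Hilbert space on which their
commutation relations hold.

Which paths and hypersurfaces should be allowed? General covariance asks for
smooth ones. But a smooth path can cross a smooth hypersurface infinitely often,
and the insertion rule then gives an infinite product. Analytic objects avoid
this, at the price of most diffeomorphisms. Is that restriction a convenience
which a better construction would remove? If it is not, how far can it be
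relaxed?

For the parallel transports alone, no restriction is needed. Baez and Sawin
\cite{BS} carried the Ashtekar-Lewandowski measure over to smooth immersed
paths, and Fleischhack \cite{F1} constructed it in every smoothness category by
means of hyphs. The latter paper ends by asking which category is the right one,
and it names the infinite sums in the area operator \cite{Area} as an obstacle.
Lewandowski and Thiemann \cite{LT} had written down geometric operators on smooth
webs as such sums. The representation theory of fluxes was afterwards developed
under finiteness assumptions on the intersections. This includes the uniqueness
theorems of Lewandowski, Oko{\l}\'ow, Sahlmann and Thiemann \cite{LOST} for the
$*$-algebra and of Fleischhack \cite{F2} for the Weyl algebra. Sahlmann
\cite{Sa} showed, for analytic paths and the group $U(1)$, that several families
of measures carry no flux operators. These results leave open whether another
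measure, or a renormalization of the infinite products, could accommodate the
smooth category.

We prove that this is impossible for every non-abelian compact connected
structure group (Theorem \ref{thm:nogo}). We prescribe nothing for paths with
infinitely many crossings. We only require the usual rule for finitely many
crossings, additivity in the smearing function, and that fluxes with disjoint
supports commute. Even straight paths with smooth hypersurfaces have no
representation. In dimension at least three, neither do smooth paths with flat
hypersurfaces.

We then locate the boundary. A general way to specify a class of geometric
objects that is closed under the usual constructions is a structure on the real
field. It turns out that non-abelian fluxes exist precisely when the open sets of
the structure are tame in the sense of o-minimality
(Theorem \ref{thm:class}). O-minimality has been proposed as a principle in
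quantum field theory on other grounds \cite{DGS}. Here the commutation relations
force it.

The proof exploits that a path has uncountably many points. Every point carries a
flux, and uncountably many of these fluxes move a given vector by equally little.
This makes the parallel transports along the path independent and Haar
distributed outside a countable set (Section \ref{sec:edge}). The first $k$
insertions of an oscillating hypersurface therefore form a random walk on the
group. By continuity, the remaining insertions must nearly undo this walk,
however they are defined. But the flux at a point behind the $k$-th crossing
rotates the remainder and leaves the walk unchanged. For large $k$ these two
facts are incompatible (Section \ref{sec:nogo}). Section \ref{sec:exist}
constructs representations in all other cases, and Section \ref{sec:area} treats
the area.

\section{Notations}\label{sec:not}

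Throughout, $G$ is a non-trivial compact connected Lie group with Lie algebra
$\g$, and $M$ is a manifold of dimension $d\ge2$. We work in a fixed
trivialization of the bundle.

A \emph{structure} is a family of subsets of the spaces $\R^n$ that contains the
semialgebraic sets and is closed under Boolean operations, products and
projections \cite{vdD}. Its members, and the maps whose graphs are members, are
called \emph{definable}. Any set described by a first order formula in definable
sets is definable. A structure is \emph{o-minimal} if each definable subset of
$\R$ is a finite union of points and intervals.

\begin{definition}
A structure is \textbf{tame} if every definable open subset of $\R$ has finitely
many components.
\end{definition}

By Miller and Speissegger \cite{MS}, this holds if and only if the structure
generated by the open definable sets is o-minimal. Examples of tame structures
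are the semialgebraic sets and the globally subanalytic sets.

By a \emph{category} we mean one of the following two choices.
\begin{itemize}
\item The $C^r$ category, $1\le r\le\infty$. All objects below are of class
$C^r$.
\item The definable $C^r$ category of a structure, $1\le r<\infty$. Here $M$ is a
smooth semialgebraic submanifold of some $\R^n$, and all objects below are
definable and of class $C^r$.
\end{itemize}
A category is \emph{tame} if it belongs to a tame structure, and \emph{wild}
otherwise. In particular, the $C^r$ categories are wild.

An \emph{edge} is an embedding $e:[0,1]\to M$, up to orientation preserving
reparametrization. A \emph{generalized connection} assigns an element $h(e)\in G$
to every edge, such that $h(e^{-1})=h(e)^{-1}$, and $h(e)=h(e_1)h(e_2)$ whenever
$e$ is cut into $e_1$ followed by $e_2$. The generalized connections form a
compact space $\Ab$. The algebra $\Cyl\subset C(\Ab)$ consists of the smooth
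functions of finitely many $h(e)$.

A \emph{face} $S$ is a co-oriented embedded hypersurface without boundary. A
\emph{smearing} is a compactly supported map $f:S\to\g$, extended by zero to $M$.
An edge is \emph{elementary} for $(S,f)$ if its interior lies in $S$ or misses
$\supp f$. If $e$ is elementary and $f(e(0))\neq0$, put $\sigma(e)=+1$, $-1$ or
$0$ according as $e$ leaves $e(0)$ to the positive side of $S$, to the negative
side, or within $S$. If $f(e(0))=0$, put $\sigma(e)=0$. As in \cite{LOST,F2}, the
flux acts on elementary edges by
\begin{equation}\label{eq:theta}
(\theta_{S,f}h)(e)=e^{\sigma(e)f(e(0))/2}\;h(e)\;e^{-\sigma(e^{-1})f(e(1))/2}.
\end{equation}
This rule is compatible with cutting. So it extends to \emph{adapted} edges,
which are those that can be cut into finitely many elementary ones. A transversal
crossing at a point $q$ inserts $e^{\pm f(q)}$. If $F\in\Cyl$ is built on adapted
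edges, we write $F\circ\theta_{S,f}$ for the result of substituting
\eqref{eq:theta}.

In both of the following definitions, a unital $*$-representation of $C(\Ab)$ on
a Hilbert space $\cH\ne0$ is given. We denote a function and its operator by the
same letter.

\begin{definition}
A \textbf{Weyl representation} consists of unitary operators $W(S,f)$ such that
\begin{enumerate}
\item[(W1)] $W(S,f)\,F\,W(S,f)^{-1}=F\circ\theta_{S,f}$ for $F\in\Cyl$ built on
adapted edges;
\item[(W2)] $W(S,f+f')=W(S,f)W(S,f')$ if $f$ and $f'$ take values in a common
line in $\g$;
\item[(W3)] $W(S,f)$ and $W(S',f')$ commute if $\supp f\cap\supp f'=\emptyset$;
\item[(W4)] $t\mapsto W(S,tf)$ is strongly continuous.
\end{enumerate}
\end{definition}

\begin{definition}
An \textbf{infinitesimal representation} consists of skew-symmetric operators
$Y(S,f)$ on a dense subspace $\cD$, invariant under them and under $\Cyl$, such
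that
\begin{enumerate}
\item[(Y1)] $[Y(S,f),F]=\frac{d}{dt}\big|_{t=0}F\circ\theta_{S,tf}$ for
$F\in\Cyl$ built on adapted edges;
\item[(Y2)] $Y(S,f)$ is linear in $f$;
\item[(Y3)] $Y(S,f)$ and $Y(S',f')$ commute if $\supp f\cap\supp f'=\emptyset$.
\end{enumerate}
\end{definition}

The flux operator is $-iY(S,f)$. It need not have a self-adjoint extension. The
relations (Y1)--(Y3) are among those of the holonomy-flux $*$-algebra of
\cite{LOST}. Every state on a $*$-algebra with these relations yields an
infinitesimal representation by the GNS construction. Indeed, each $F\in\Cyl$ is
represented boundedly, since $c^2-|F|^2$ is the square of a real element of
$\Cyl$ for $c>\sup|F|$.

For $N\times N$ matrices we use the norm $|Z|^2=\frac1N\tr Z^*Z$. It is unchanged
by multiplication with unitary matrices, and these have norm $1$.

\section{Parallel Transports along a Single Edge}\label{sec:edge}

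The aim of this section is to show that every representation looks like the
Ashtekar-Lewandowski representation at almost all points of an edge.

Identify an open part of $M$ with $\R^d$ by a chart, semialgebraic in the
definable case. Fix a compactly supported function $\chi$ of the category that
equals $1$ on the cube $[-2,2]^d$. Let $H_y$ be the hyperplane $x_1=y$,
co-oriented by increasing $x_1$. An edge in the cube is \emph{monotone} if it has
the form $\gamma(x)=(x,w(x))$, $x\in[0,1]$. For such an edge, let $p(x)\in G$ be
the parallel transport from $\gamma(0)$ to $\gamma(x)$. For $0<y<1$ and
$\eta\in\g$, the flux $(H_y,\chi\eta)$ acts on $p$ by
\begin{equation}\label{eq:T}
(T_{y,\eta}\,p)(x)=
\begin{cases}
p(x), & x<y,\\
p(y)\,e^{\eta/2}, & x=y,\\
p(y)\,e^{\eta}\,p(y)^{-1}\,p(x), & x>y.
\end{cases}
\end{equation}

Now suppose that a representation of either kind is given. Fix a unit vector
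$\Omega$, lying in $\cD$ in the infinitesimal case. Then
$\E F:=\langle\Omega,F\Omega\rangle$ is the expectation for a probability measure
on $\Ab$, and the $p(x)$ are random variables. Put
\[
\delta(y,\eta):=\sup_F\,\bigl|\E(F\circ T_{y,\eta})-\E F\bigr|,
\]
where $F$ runs over the continuous functions of finitely many $p(x)$ with
$|F|\le1$.

\begin{lemma}\label{lem:cont}
For all $y$ and $\eta$ we have $\delta(y,s\eta)\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
In the Weyl case let $V=W(H_y,s\chi\eta)$. Then
$\E(F\circ T_{y,s\eta})=\langle V^{-1}\Omega,FV^{-1}\Omega\rangle$, so
$\delta(y,s\eta)\le2\|V\Omega-\Omega\|$.

In the infinitesimal case let $Y=Y(H_y,\chi\eta)$. We may take $F$ smooth. The
derivative of $\E(F\circ T_{y,s\eta})$ with respect to $s$ is
$\langle\Omega,[Y,F\circ T_{y,s\eta}]\Omega\rangle$. Hence
$\delta(y,s\eta)\le2|s|\,\|Y\Omega\|$.
\end{proof}

\begin{proposition}\label{prop:haar}
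For every monotone edge $\gamma$ there is a countable set $\cN(\gamma)$ with the
following property. If $x\in(0,1)\setminus\cN(\gamma)$, then $p(x)$ is Haar
distributed and independent of $(p(x'))_{x'<x}$.
\end{proposition}

\begin{proof}
By the Peter-Weyl theorem, $x$ has this property provided that
$\E[F\,\tau(p(x))]=0$ for every non-trivial irreducible unitary representation
$\tau$ and every continuous function $F$ of finitely many $p(x')$ with $x'<x$.
Suppose that this fails for uncountably many $x$.

\emph{1. Uniform choices.} There are only countably many $\tau$ and countably
many rational numbers. Also, countably many balls $\{Z:|Z-m|<|m|/2\}$ cover the
non-zero matrices. Hence we find one $\tau$, one rational $q$, one matrix $m\ne0$
and an uncountable set $\Lambda\subset(q,1)$ such that
\[
\Phi_x:=F_x\,\tau(p(x))\qquad\text{satisfies}\qquad |\E\Phi_x-m|<|m|/2
\qquad(x\in\Lambda).
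\]
Here $|F_x|\le1$, and $F_x$ depends only on finitely many $p(x')$ with
$x'\le q$.

Let $\xi_1,\dots,\xi_n$ be a basis of $\g$. By Lemma \ref{lem:cont}, each
$y\in\Lambda$ satisfies
\begin{equation}\label{eq:unif}
\delta(y,s\xi_l)\le\frac{|m|}{4n},\qquad l=1,\dots,n,
\end{equation}
for all small $s$. Since $G$ is connected, the matrices $\tau(e^{s\xi_l})$ have
no common non-zero fixed vector for small $s>0$. Running through the values
$s=1/2,1/3,\dots$ and shrinking $\Lambda$ to an uncountable subset, we obtain one
$s$ for which both statements hold for all $y\in\Lambda$. Then there is a
$\kappa>0$ with
\begin{equation}\label{eq:kappa}
\max_l\,\bigl|(\tau(e^{s\xi_l})-1)Z\bigr|\ge\kappa|Z|
\qquad\text{for all matrices }Z.
\end{equation}

\emph{2. Two close averages.} Being uncountable, $\Lambda$ contains an increasing
sequence $x_1<y_1<x_2<y_2<\cdots$. The $\Phi_{x_j}$ are bounded in $L^2$, so they
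have a weak cluster point. By Mazur's lemma, it lies in the closed convex hull of
every tail of the sequence. Given $\varepsilon>0$, we thus find a $J$, a convex
combination $\Phi'$ of the $\Phi_{x_j}$ with $j\le J$, and a finite convex
combination $\Phi''$ of those with $j>J$, such that
$\E|\Phi'-\Phi''|\le\varepsilon$.

\emph{3. A flux between them.} Put $y=y_J$ and $T_l=T_{y,s\xi_l}$. By
\eqref{eq:T},
\[
\Phi'\circ T_l=\Phi',\qquad
\Phi''\circ T_l=\tau\bigl(p(y)e^{s\xi_l}p(y)^{-1}\bigr)\,\Phi''.
\]
Applying \eqref{eq:kappa} to $Z=\tau(p(y))^{-1}\Phi''$ gives
\[
\kappa|\Phi''|\le\max_l|\Phi''\circ T_l-\Phi''|
\le|\Phi'-\Phi''|+\sum_l|\Phi'-\Phi''|\circ T_l .
\]
Let $\phi=\min(1,|\Phi'-\Phi''|/\kappa)$. As $|\Phi''|\le1$, it follows that
$|\Phi''|\le\phi+\sum_l\phi\circ T_l$. Taking expectations and using
\eqref{eq:unif}, we get
\[
\frac{|m|}2\le|\E\Phi''|\le\frac{(n+1)\varepsilon}{\kappa}+\frac{|m|}4 .
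\]
This is false for small $\varepsilon$.
\end{proof}

\section{Non-Existence of Representations}\label{sec:nogo}

The main result of the paper is the following.

\begin{theorem}\label{thm:nogo}
Let $G$ be non-abelian. Then a wild category has no Weyl representation and no
infinitesimal representation. This remains true
\begin{enumerate}
\item[(a)] if the edges are restricted to the straight segments of one chart;
\item[(b)] for the $C^r$ categories with $d\ge3$, if instead the faces are
restricted to the hyperplanes of one chart.
\end{enumerate}
\end{theorem}

Larger path groupoids, such as the non-immersive ones of \cite{F1}, contain these
edges and are therefore covered as well. We assume that a representation is given
and keep the notation of Section \ref{sec:edge}.

\subsection{Oscillating Pairs}

\begin{definition}
A monotone edge $\gamma$ and a face $S$ that is closed in $\R^d$
\textbf{oscillate at} $a\in(0,1)$ if the parameters in $[0,a)$ at which $\gamma$
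meets $S$ form a sequence $0<z_1<z_2<\cdots$ with limit $a$, and all these
intersections are transversal. We write $\epsilon_j=\pm1$ for the sign of the
crossing at $z_j$.
\end{definition}

\begin{lemma}\label{lem:u}
Every wild category contains a function $u:\R\to\R$ whose zeros in $(-\infty,0)$
are simple and form a sequence $-\frac12<b_1<b_2<\cdots$ with limit $0$.
\end{lemma}

\begin{proof}
In the $C^r$ categories take $u(x)=e^{1/x}\sin(1/x)$ for $x<0$ and $u(x)=0$
otherwise.

In the definable case there is an open definable subset of $\R$ with infinitely
many components. A semialgebraic homeomorphism moves it into $(0,\frac12)$. The
negatives of the lengths of its components then form a definable set. This set is
an increasing sequence in $(-\frac12,0)$ with limit $0$, because the total length
is finite. Add the midpoints of consecutive members, and call all points obtained
$n_1<n_2<\cdots$. Let $m_i$ be the distance from $n_i$ to the nearest other one.
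Put $v_i=m_i^{r+1}$ at the original points and $v_i=-m_i^{r+1}$ at the midpoints.

Let $\psi$ be the polynomial with $\psi(0)=0$, $\psi(1)=1$ and $\psi'(t)$
proportional to $t^r(1-t)^r$. Define
\[
u(x)=v_i+(v_{i+1}-v_i)\,\psi\Bigl(\frac{x-n_i}{n_{i+1}-n_i}\Bigr)
\qquad\text{for }n_i\le x\le n_{i+1},
\]
and put $u=v_1$ to the left of $n_1$ and $u=0$ on $[0,\infty)$. This function is
definable, and it has exactly one zero in each $[n_i,n_{i+1}]$, which is simple.
Its derivatives of orders $1,\dots,r$ vanish at the $n_i$. On $[n_i,n_{i+1}]$ we
have $|u^{(j)}|\le\mathrm{const}\cdot(n_{i+1}-n_i)^{r+1-j}$ for $0\le j\le r$.
Hence $u$ is of class $C^r$, also at $0$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $\Lambda\subset(\frac12,1)$ be uncountable. In each of the cases (a) and (b)
of Theorem \ref{thm:nogo}, there are an admitted pair $(\gamma,S)$ oscillating at
some $a$, and points $y\in\Lambda$ arbitrarily close to $a$, such that
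\begin{enumerate}
\item $z_k<y<z_{k+1}$ for some $k=k(y)$, and
\item $p(z_1),\dots,p(z_k),p(y)$ are independent and Haar distributed.
\end{enumerate}
\end{lemma}

\begin{proof}
All but countably many $a\in\Lambda$ are condensation points from the left, that
is, $\Lambda\cap(a',a)$ is uncountable for every $a'<a$. It suffices to find a
pair oscillating at such an $a$ with $z_j\notin\cN(\gamma)$ for all $j$. For then
we can choose the points $y$ outside $\cN(\gamma)\cup\{z_1,z_2,\dots\}$ and apply
Proposition \ref{prop:haar} successively.

(a) Let $\gamma(x)=(x,0,\dots,0)$, and let $S$ be the graph $x_2=u(x_1-a)$. Then
$z_j=a+b_j$. As $\gamma$ does not depend on $a$, the condition
$z_j\notin\cN(\gamma)$ excludes only countably many $a$.

(b) Fix $a$ first. Let $\gamma$ be the spiral with
$x_2+ix_3=\exp\frac{1+i}{x_1-a}$ for $x_1<a$ and $x_2+ix_3=0$ for $x_1\ge a$,
further coordinates being zero. Consider the hyperplanes
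$\mathrm{Im}\,e^{-i\alpha}(x_2+ix_3)=0$ with $0\le\alpha<\pi$. Before $a$, the
spiral meets each of them transversally, at the parameters $x$ with
$1/(x-a)\equiv\alpha$ modulo $\pi$. Each $x<a$ occurs for exactly one $\alpha$.
So all but countably many of the hyperplanes avoid the parameters in
$\cN(\gamma)\cup\{0\}$.
\end{proof}

\subsection{A Random Walk}

Since $G$ is non-abelian, $\g$ has a simple ideal $\mathfrak h$. Let $\rho$ be
the adjoint representation of $G$ on $\mathfrak h\otimes\mathbb C$. It is unitary
and irreducible, of dimension $N\ge3$. Choose $\xi\in\mathfrak h$ with
$|\rho(\xi)|=1$. Let $B_s$ denote the random matrix $\rho(ge^{s\xi}g^{-1})$,
where $g$ is Haar distributed.

\begin{lemma}\label{lem:walk}
There are $c,s_0>0$ such that the following holds for all $s,t\in(0,s_0]$. Let
$R$ be a product of $k$ independent matrices, each distributed as $B_t$ or
$B_{-t}$, and let $B$ be independent of $R$ and distributed as $B_s$. Then
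\[
\E\,|BR^{-1}-R^{-1}B|^2\ge cs^2/2
\]
for all $k$ exceeding a bound that depends only on $t$.
\end{lemma}

\begin{proof}
Let $G$ act on the traceless matrices by conjugation with $\rho$, and decompose
this action into orthogonal irreducible summands $\tau$. None of them is trivial,
as $\rho$ is irreducible. They factor through $\rho(G)$, whose Lie algebra is
simple. Hence each $\tau(\xi)$ is traceless and non-zero. By Schur's lemma, the
average of $Z\mapsto B_sZB_s^{-1}$ acts on the summand $\tau$ as the scalar
$\lambda_\tau(s)=\tr\tau(e^{s\xi})/\dim\tau$. Taylor expansion gives $c,s_0>0$
with $|\lambda_\tau(s)|\le1-cs^2/2$ for $|s|\le s_0$ and all $\tau$.

The traceless part of $R^{-1}$ has squared norm $1-|\tr R|^2/N^2$. Averaging over
$B$ first, we obtain
\[
\E\,|BR^{-1}B^{-1}-R^{-1}|^2\ge cs^2\bigl(1-\E|\tr R|^2/N^2\bigr).
\]
Now $|\tr R|^2$ is the trace of the map $Z\mapsto RZR^{-1}$. So
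$\E|\tr R|^2=1+\sum_\tau\dim\tau\prod_{j=1}^k\lambda_\tau(\pm t)$, which tends to
$1$ as $k\to\infty$, uniformly in the signs.
\end{proof}

The two proofs below share the following notation. Given a pair $(\gamma,S)$
oscillating at $a$, put $P(x)=\rho(p(x))$ and $X=P(1)$. These are matrices with
operator entries. Let $\cB$ be the algebra of smooth functions of finitely many
$p(x)$ with $x<a$. These functions are built on edges adapted to $(S,\chi\xi)$,
whereas $X$ is not.

Given $y$ as in Lemma \ref{lem:select}, choose $y'\in(y,z_{k+1})$ and write
\[
X=P'X',\qquad P'=P(y').
\]
Thus $X'$ is the transport along the part of $\gamma$ behind $y'$. Using a
cut-off function of $x_1$, split $\chi=\chi_1+\chi_2$ with
\begin{equation}\label{eq:split}
\supp\chi_1\subset\{x_1>y\},\qquad\supp\chi_2\subset\{x_1<y'\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:nogo} for Weyl Representations}

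\begin{proof}
\emph{1. Choices.} By (W4), each $y\in(\frac12,1)$ satisfies
\begin{equation}\label{eq:good}
\|W(H_y,s\chi\xi)\Omega-\Omega\|\le c/16
\end{equation}
for all small $s$. Hence there is one $s\in(0,s_0]$ for which the set $\Lambda$
of these $y$ is uncountable. Fix this $s$, and take $(\gamma,S)$ from Lemma
\ref{lem:select}. For $t\in(0,s_0]$ put
\[
W=W(S,t\chi\xi),\qquad C=WXW^{-1}X^{-1},
\]
\[
\varepsilon(t)=\max_{\alpha,\beta}\Bigl(\|(C-1)_{\alpha\beta}\,\Omega\|
+\|((C-1)_{\alpha\beta})^*\,\Omega\|\Bigr).
\]
By (W4), $\varepsilon(t)\to0$ as $t\to0$. Note that $C$ and $\varepsilon(t)$ do
not involve $y$. Given $t$, choose $y\in\Lambda$ as in Lemma \ref{lem:select},
with $k$ so large that Lemma \ref{lem:walk} applies. Put
\[
V=W(H_y,s\chi\xi),\qquad C'=VCV^{-1}.
\]

\emph{2. An identity.} By (W1), we have $WP'W^{-1}=RP'$ and $VP'V^{-1}=BP'$,
where
\[
R=\prod_{j=1}^kP(z_j)\,\rho(e^{\epsilon_jt\xi})\,P(z_j)^{-1},\qquad
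B=P(y)\,\rho(e^{s\xi})\,P(y)^{-1},
\]
the factors being ordered by increasing $j$. Moreover $VRV^{-1}=R$, because
$z_k<y$. We get
\[
C=R\,P'QP'^{-1}\qquad\text{with}\qquad Q=WX'W^{-1}X'^{-1}.
\]
We know little about $Q$, but it commutes with $V$. Indeed, (W2) gives
$W=W_1W_2$ with $W_i=W(S,t\chi_i\xi)$. By \eqref{eq:split} and (W1), both $W_2$
and $V$ commute with $X'$. By \eqref{eq:split} and (W3), $V$ commutes with $W_1$.
So $V$ commutes with $Q=W_1X'W_1^{-1}X'^{-1}$.

Consequently $C'=RB\,P'QP'^{-1}B^{-1}=RBR^{-1}CB^{-1}$. We rewrite this as
\begin{equation}\label{eq:key}
\Delta:=BR^{-1}-R^{-1}B=R^{-1}(C'-1)B-BR^{-1}(C-1).
\end{equation}

\emph{3. An estimate.} Conjugation by $W$ or by $V$ maps $\cB$ onto itself, and
the entries of $X$ commute with $\cB$. Hence the entries of $C$ and $C'$ commute
with $\cB$. Multiply \eqref{eq:key} by $\Delta^*$ and take the normalized trace.
This gives
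\[
|\Delta|^2=\sum_{\alpha,\beta}\Bigl(F'_{\alpha\beta}\,(C'-1)_{\alpha\beta}
+F_{\alpha\beta}\,(C-1)_{\alpha\beta}\Bigr),
\]
with $F_{\alpha\beta},F'_{\alpha\beta}\in\cB$ bounded in terms of $N$ alone. Take
the matrix element between $V\Omega$ and $\Omega$. In the second term, let
$(C-1)_{\alpha\beta}$ act on $\Omega$. In the first term, move
$(C'-1)_{\alpha\beta}$ to the left and use
\[
((C'-1)_{\alpha\beta})^*\,V\Omega=V\,((C-1)_{\alpha\beta})^*\,\Omega .
\]
We obtain $|\langle V\Omega,|\Delta|^2\Omega\rangle|\le K\varepsilon(t)$, where
$K$ depends only on $N$.

\emph{4. The contradiction.} Pointwise, $|\Delta|\le2|B-1|\le2s$. So
\eqref{eq:good} yields
\[
\E|\Delta|^2\le K\varepsilon(t)+\frac c{16}\cdot4s^2 .
\]
On the other hand, $\E|\Delta|^2\ge cs^2/2$ by Lemmas \ref{lem:select} and
\ref{lem:walk}. Thus $cs^2/4\le K\varepsilon(t)$ for all $t\in(0,s_0]$. Since $s$
is fixed, this fails as $t\to0$.
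\end{proof}

\subsection{Proof of Theorem \ref{thm:nogo} for Infinitesimal Representations}

\begin{proof}
\emph{1. Choices.} Write $Y_y=Y(H_y,\chi\xi)$. For some $L$, the set $\Lambda$ of
all $y\in(\frac12,1)$ with $\|Y_y\Omega\|\le L$ is uncountable. Take $(\gamma,S)$
from Lemma \ref{lem:select}, and put
\[
Y_S=Y(S,\chi\xi),\qquad C=[Y_S,X]\,X^{-1}.
\]
The entries of $C$ and their formal adjoints $C_{\alpha\beta}^\dagger$ act on
$\cD$. The entries commute with $\cB$ by the Jacobi identity, because
$[Y_S,\cB]\subset\cB$.

\emph{2. An identity.} Let $y$ be as in Lemma \ref{lem:select}. By (Y1), we have
$[Y_S,P']=RP'$ and $[Y_y,P']=BP'$, where now
\[
R=\sum_{j=1}^k\epsilon_j\,P(z_j)\rho(\xi)P(z_j)^{-1},\qquad
B=P(y)\rho(\xi)P(y)^{-1}.
\]
Both $R$ and $B$ commute with $Y_y$, by \eqref{eq:T}. We get $C=R+P'QP'^{-1}$
with $Q=[Y_S,X']X'^{-1}$. By (Y1), (Y2) and \eqref{eq:split}, we may replace
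$Y_S$ in $Q$ by $Y(S,\chi_1\xi)$. So $Y_y$ commutes with $Q$, by (Y1) and (Y3).
Therefore $[Y_y,C]=B(C-R)-(C-R)B$, that is,
\begin{equation}\label{eq:key2}
\Delta:=BR-RB=BC-CB-[Y_y,C].
\end{equation}

\emph{3. An upper bound.} The matrix $\Psi=\Delta^*(1+|\Delta|^2)^{-1/2}$ has
entries in $\cB$, satisfies $|\Psi|\le1$ and commutes with $Y_y$. Hence
\[
\langle\Omega,\Psi_{\beta\alpha}[Y_y,C_{\alpha\beta}]\Omega\rangle
=-\langle Y_y\Omega,\Psi_{\beta\alpha}C_{\alpha\beta}\Omega\rangle
-\langle C_{\alpha\beta}^\dagger\Omega,\Psi_{\beta\alpha}Y_y\Omega\rangle .
\]
Multiply \eqref{eq:key2} by $\Psi$, and take the normalized trace and the
expectation. As $\frac1N\tr\Psi\Delta\ge|\Delta|-1$, we find
\[
\E|\Delta|\le1+K(1+L)\max_{\alpha,\beta}
\bigl(\|C_{\alpha\beta}\Omega\|+\|C_{\alpha\beta}^\dagger\Omega\|\bigr),
\]
where $K$ depends only on $N$. This bound is independent of $y$.

\emph{4. The contradiction.} Conditionally on $p(y)$, the matrix $\Delta$ is a
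sum of $k$ independent bounded matrices. They have mean zero, because $\rho$ is
irreducible and $\rho(\xi)$ is traceless. They have a common variance $v$, which
does not depend on $p(y)$. We have $v>0$, since the conjugates of $\xi$ span
$\mathfrak h$ and $\xi$ is not central. Thus $\E|\Delta|^2=kv$ and
$\E|\Delta|^4=O(k^2)$. H\"older's inequality gives
\[
\E|\Delta|\ge(\E|\Delta|^2)^{3/2}(\E|\Delta|^4)^{-1/2}
\ge\mathrm{const}\cdot\sqrt k
\]
with a positive constant. This tends to infinity as $y\to a$.
\end{proof}

\subsection{Open Problem}

In part (b) we used $d\ge3$ to rotate a hyperplane around the axis of the spiral.
We do not know whether smooth edges and straight faces have a representation for
$d=2$. This has no effect on a theory with smooth diffeomorphisms, since these
turn straight faces into those of part (a).

\section{Existence of Representations}\label{sec:exist}

We now show that Theorem \ref{thm:nogo} lists all obstructions. A unit vector is
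called \emph{invariant} if the natural action of every diffeomorphism of the
category on $\Cyl$ and on the fluxes is implemented by a unitary operator fixing
this vector.

\subsection{Tame Categories}

The arguments in this subsection are those of \cite{AL,LOST}. We give them to
show that they need nothing beyond tameness.

\begin{proposition}\label{prop:tame}
A tame category has a Weyl representation and an infinitesimal representation on
$L^2(\Ab,\mu_0)$, where $\mu_0$ is the Ashtekar-Lewandowski measure. The constant
function $1$ is invariant.
\end{proposition}

\begin{proof}
By tameness, a closed definable subset of $[0,1]$ is a finite union of points and
intervals. So is a difference of two such sets. Edges and faces are locally
closed. Hence an edge meets any other edge, and any face, in finitely many points
and arcs.

Given finitely many edges, cut them at all their end points and at the end points
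of all components of their pairwise intersections. Two of the resulting edges
either agree up to orientation or meet only in end points. So they form a graph.
Thus $\Ab$ is the projective limit of the spaces $G^{\#\text{edges}}$ over the
directed set of graphs. The Haar measures on these spaces are consistent and
define $\mu_0$. Diffeomorphisms permute the graphs and therefore preserve
$\mu_0$.

Likewise, every edge is adapted to every $(S,f)$. On a graph with elementary
edges, \eqref{eq:theta} consists of left and right translations. So
$\theta_{S,f}$ is a homeomorphism of $\Ab$ that preserves $\mu_0$. Let $W(S,f)$
be the pull-back by $\theta_{S,f}$, and let $Y(S,f)$ be the derivative of
$W(S,tf)$ at $t=0$ on $\cD=\Cyl$. All relations, as well as the covariance under
diffeomorphisms, can be read off from \eqref{eq:theta} on a sufficiently fine
graph.
\end{proof}

\begin{proposition}\label{prop:unique}
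Let $\Omega\in\cD$ be an invariant vector in an infinitesimal representation of a
tame category. Then every polynomial in the $F\in\Cyl$ and the $Y(S,f)$ has the
same expectation in $\Omega$ as in the vector $1$ of Proposition
\ref{prop:tame}.
\end{proposition}

\begin{proof}
We first show that $Y(S,f)\Omega=0$. By linearity and a semialgebraic $C^r$
partition of unity, we may assume that $f=f_0\eta$ with $\eta\in\g$, where $f_0$
is a real function with compact support in a definable chart in which
$S=\{x_d=0\}$. Choose a function $g$ with compact support in the chart and
$g=x_1$ on $\supp f_0$. For small $\lambda$, the map
$\varphi_\lambda(x)=x+\lambda f_0(x)\,(1,0,\dots,0)$ is a diffeomorphism of the
category. It preserves the face $S$, and $g\circ\varphi_\lambda=g+\lambda f_0$.
Hence $\|Y(S,g\eta)\Omega+\lambda Y(S,f)\Omega\|$ does not depend on $\lambda$,
which proves the claim.

By (Y1), fluxes can be moved to the right in any polynomial. So it remains to
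identify $\E$ on $\Cyl$. By the claim, $\E$ is invariant under all
$\theta_{S,f}$. Let $e$ be an edge of a graph, and let $F$ depend on the other
edges only. Cut $e$ into $e'$ and $e''$, and take a small transversal face that
meets the graph only at the cutting point. Then
\[
\E\bigl[F\,\tau(h(e))\bigr]=\E\bigl[F\,\tau(h(e')\,e^\eta\,h(e''))\bigr]
\]
for all $\eta\in\g$ and all non-trivial irreducible $\tau$. As $e^\eta$ runs
through $G$, we may average over it and obtain zero. Hence the edges of every
graph are independent and Haar distributed.
\end{proof}

\subsection{Abelian Structure Groups}

For abelian $G$, the space $\Ab$ is a compact abelian group. Let $\mu_0$ be its
Haar measure. In the $C^r$ categories this is the measure of \cite{F1}, because
the projections to hyphs are surjective homomorphisms.

\begin{proposition}\label{prop:abelian}
If $G$ is abelian, every category has a Weyl representation and an infinitesimal
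representation on $L^2(\Ab,\mu_0)$. The constant function $1$ is invariant.
\end{proposition}

\begin{proof}
Given $(S,f)$, choose an open neighbourhood $U$ of $S$ in which $S$ is closed and
which $S$ divides into a positive and a negative side. Let $\nu=\pm\frac12$ on
these sides and $\nu=0$ elsewhere. Extend $f$ to a $C^1$ map $\tilde f$ with
compact support in $U$. For an arbitrary edge put
\[
I_{S,f}(e)=(\nu\tilde f)(e(1))-(\nu\tilde f)(e(0))-\int_e\nu\,d\tilde f\ \in\g .
\]

Suppose that $\tilde f$ vanishes wherever $e$ meets $S$. Then
$(\nu\tilde f)\circ e$ is Lipschitz, with derivative
$(\nu\circ e)(\tilde f\circ e)'$ almost everywhere. So the right-hand side is
zero. This has two consequences. First, $I_{S,f}$ does not depend on the
extension, and hence not on $U$. Second, for an elementary edge only the jumps at
the end points remain:
\[
I_{S,f}(e)=\tfrac12\sigma(e)f(e(0))-\tfrac12\sigma(e^{-1})f(e(1)).
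\]

Moreover, $I_{S,f}$ is linear in $f$, additive under cutting, odd under reversal
and natural under diffeomorphisms. Thus $t\mapsto\exp tI_{S,f}$ is a continuous
one-parameter subgroup of $\Ab$, and translation by $\exp I_{S,f}$ extends
\eqref{eq:theta} to all edges. Let $W(S,f)$ be the pull-back by this translation,
and let $Y(S,f)$ be the corresponding derivative on $\Cyl$. Translations commute
and preserve $\mu_0$, and diffeomorphisms act by automorphisms of $\Ab$. All
assertions follow.
\end{proof}

\section{Area and the Classification}\label{sec:area}

Classically, the area of a piece of $S$ bounds the flux through that piece for
all smearings of norm at most $1$. Areas of disjoint pieces add up. This suggests
the following weak requirement on a vector in the domain of an area operator.

\begin{definition}
In an infinitesimal representation, $\psi\in\cD$ has \textbf{finite area} on $S$
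if
\[
\sum_j\|Y(S,f_j\eta)\psi\|^2<\infty
\]
for every $\eta\in\g$ and every sequence of real functions $f_j$ of the category,
with $|f_j|\le1$, whose supports are disjoint and lie in a common compact subset
of $S$.
\end{definition}

\begin{theorem}\label{thm:class}
Let $G$ be a non-trivial compact connected Lie group, and let a category be
given.
\begin{enumerate}
\item A Weyl representation exists if and only if $G$ is abelian or the category
is tame. The same holds for infinitesimal representations.
\item An infinitesimal representation in which the vectors of finite area on $S$
are dense for every face $S$ exists if and only if the category is tame.
\item For non-abelian $G$, the operators $F\in\Cyl$ and $Y(S,f)$ have exactly one
diffeomorphism invariant state if the category is tame, and no state if it is
wild.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts 1 and 3 combine Theorem \ref{thm:nogo} with Propositions \ref{prop:tame},
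\ref{prop:unique} and \ref{prop:abelian}.

In the representation of Proposition \ref{prop:tame}, every $\psi\in\Cyl$ has
finite area. Indeed, cut its graph so that the interior of each edge lies in $S$
or misses $S$. Then $Y(S,f_j\eta)\psi=0$ unless $\supp f_j$ contains one of the
finitely many vertices.

Now let the category be wild. By part 1 we may assume that $G$ is abelian. Take a
pair $(\gamma,S)$ oscillating at some $a$, as provided by Lemma \ref{lem:u}.
Choose bump functions $0\le f_j\le1$ on $S$ with disjoint supports of diameter at
most $1$, such that $\supp f_j$ meets $\gamma$ only in $\gamma(z_j)$ and $f_j=1$
there. Let $\tau$ be a character of $G$, and let $\eta\in\g$ satisfy
$\tau(e^{t\eta})=e^{it}$. Put $X=\tau(h(\gamma))$ and $Y_j=Y(S,f_j\eta)$. Then
$[Y_j,X]=i\epsilon_jX$. If $\psi$ and $\psi'$ have finite area on $S$, it follows
that
\[
|\langle\psi',X\psi\rangle|\le\|Y_j\psi'\|\,\|\psi\|+\|\psi'\|\,\|Y_j\psi\|
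\longrightarrow0\qquad(j\to\infty).
\]
So the unitary operator $X$ maps the space of vectors of finite area into its
orthogonal complement. This space cannot be dense.
\end{proof}

\begin{corollary}\label{cor:largest}
Let $G$ be non-abelian and $1\le r<\infty$. There are two definable $C^r$
categories that both have representations, while no category containing both has
one.
\end{corollary}

\begin{proof}
Rolin, Speissegger and Wilkie \cite{RSW} proved that every $C^\infty$ function on
$[-1,1]$ is a sum of two $C^\infty$ functions, each definable in some o-minimal
structure. Apply this to $e^{-1/x^2}\sin(1/x)$. Both structures are tame. If a
category contains the graphs of both summands as edges, its structure defines
their sum. It then defines the open subset of $(-1,1)$ where the sum is non-zero,
and this set has infinitely many components.
\end{proof}

\begin{remark}
It was suggested in \cite[Section 7]{F1}, and judged unlikely there, that in the
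smooth category $L^2(\Ab,\mu_0)$ might have for each face $S$ a basis of
functions whose paths meet $S$ finitely often. There is no such basis for any
$G$. Let $(\gamma,S)$ oscillate at $a$, and let $\gamma'$ be the part of $\gamma$
up to $a$. Finitely many paths that meet $S$ finitely often are products of
subpaths forming a hyph \cite[Proposition 4.2]{F1}. Appending $\gamma'$ gives a
hyph again, since each of its final segments meets $S$ infinitely often. So
$h(\gamma')$ is Haar distributed and independent of the transports along the
given paths. Its matrix elements in non-trivial irreducible representations are
thus orthogonal to all the functions in question.
\end{remark}

\section{Discussion}

The measure theory of generalized connections is insensitive to the smoothness
category \cite{F1}, but the fluxes are not. For $SU(2)$, and hence for gravity in
real Ashtekar variables, no change of measure and no prescription for infinitely
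many crossings produces the flux operators of the smooth category. In particular,
the smooth diffeomorphisms cannot act geometrically on a represented
holonomy-flux algebra: starting from one flat face, they generate the faces of
Theorem \ref{thm:nogo}. A finiteness condition such as the semianalyticity of
\cite{LOST} is therefore a necessary part of the theory.

What is necessary, however, is tameness and not analyticity. Each tame structure
gives a theory with local diffeomorphisms and a unique invariant state, and such
structures can contain smooth functions that are not analytic. By Corollary
\ref{cor:largest}, there is no largest admissible choice. The abelian case gives
no warning of all this, since its fluxes exist in every category. Only the area
detects the difference there.

Our theorem concerns the standard fluxes, smeared over hypersurfaces, together
with the relations of Section \ref{sec:not}. It says nothing about Weyl operators
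that are discontinuous in the smearing, and hence have no generators. Nor does it
cover other variables, such as fluxes transported to a base point or fields
smeared over open regions. A non-abelian theory with the full smooth
diffeomorphism group has to use such a modification, or else give up additivity
or locality of the fluxes.

\begin{thebibliography}{99}

\bibitem{ACZ}
A.~Ashtekar, A.~Corichi and J.~A. Zapata.
Quantum theory of geometry. III: Non-commutativity of Riemannian structures.
\emph{Class. Quant. Grav.} \textbf{15}:2955--2972, 1998.

\bibitem{AI}
A.~Ashtekar and C.~J. Isham.
Representations of the holonomy algebras of gravity and nonabelian gauge
theories. \emph{Class. Quant. Grav.} \textbf{9}:1433--1468, 1992.

\bibitem{AL}
A.~Ashtekar and J.~Lewandowski.
Representation theory of analytic holonomy $C^*$ algebras.
In \emph{Knots and Quantum Gravity}, edited by J.~C. Baez,
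Oxford University Press, 1994.

\bibitem{Area}
A.~Ashtekar and J.~Lewandowski.
Quantum theory of geometry. I: Area operators.
\emph{Class. Quant. Grav.} \textbf{14}:A55--A82, 1997.

\bibitem{BS}
J.~C. Baez and S.~Sawin.
Functional integration on spaces of connections.
\emph{J. Funct. Anal.} \textbf{150}:1--26, 1997.

\bibitem{DGS}
M.~R. Douglas, T.~W. Grimm and L.~Schlechter.
The tameness of quantum field theory, Part I: Amplitudes. arXiv:2210.10057.

\bibitem{vdD}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{F1}
Ch.~Fleischhack.
Hyphs and the Ashtekar-Lewandowski measure. arXiv:math-ph/0001007.
(References are to the version of January 2000.)

\bibitem{F2}
Ch.~Fleischhack.
Representations of the Weyl algebra in quantum geometry.
\emph{Commun. Math. Phys.} \textbf{285}:67--140, 2009.

\bibitem{LOST}
J.~Lewandowski, A.~Oko{\l}\'ow, H.~Sahlmann and T.~Thiemann.
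Uniqueness of diffeomorphism invariant states on holonomy-flux algebras.
\emph{Commun. Math. Phys.} \textbf{267}:703--733, 2006.

\bibitem{LT}
J.~Lewandowski and T.~Thiemann.
Diffeomorphism invariant quantum field theories of connections in terms of webs.
\emph{Class. Quant. Grav.} \textbf{16}:2299--2322, 1999.

\bibitem{MS}
C.~Miller and P.~Speissegger.
Expansions of the real line by open sets: o-minimality and open cores.
\emph{Fund. Math.} \textbf{162}:193--208, 1999.

\bibitem{RSW}
J.-P. Rolin, P.~Speissegger and A.~J. Wilkie.
Quasianalytic Denjoy-Carleman classes and o-minimality.
\emph{J. Amer. Math. Soc.} \textbf{16}:751--777, 2003.

\bibitem{Sa}
H.~Sahlmann.
When do measures on the space of connections support the triad operators of loop
quantum gravity? arXiv:gr-qc/0207112.

\end{thebibliography}
\end{document}
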